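\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\No}{N}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\vG}{\varGamma}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
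\newcommand{\cS}{\mathcal{S}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title[Extended symmetries via the inclusion order]
{Extended symmetries of $\cB$-free shifts\\[2mm] via the inclusion order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A short proof is given for the theorem of Baake, Bustos, Huck,
  Lema\'{n}czyk and Nickel on the centraliser and the normaliser of
  Erd\H{o}s $\cB$-free shifts in higher dimensions. It rests on the
  observation that inclusion between finite admissible sets can be
  tested from arbitrarily far away. Every extended symmetry must
  therefore preserve inclusion, which forces it to be affine. The same
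  test sets identify the linear parts for the $k$-free integers of any
  number field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The visible lattice points and the square-free integers of a number
field generate shift spaces of positive entropy that are nevertheless
very rigid. The general result in this direction is due to Baake,
Bustos, Huck, Lema\'{n}czyk and Nickel \cite[Thm.~5.3]{BBHLN}. It says
that an Erd\H{o}s $\cB$-free shift over a number field of degree $d$ is
the hereditary shift of all admissible sets, that its centraliser
consists of the translations, and that its normaliser is a semi-direct
product of the translations with a non-trivial subgroup of
$\GL(d,\ZZ)$. Our aim is a simpler proof of this theorem, in its full
generality.

The known arguments for the centraliser examine which blocks a sliding
block code can send to $1$. This approach goes back to Mentzen
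\cite{Mentzen} for $d=1$. Its adaptation in \cite{BBHLN} first treats
the blocks with a single $1$, then those with a $0$ at the centre, and
ends with the maximality of the $\cB$-free set. Keller, Lema\'{n}czyk,
Richard and Sell \cite[Sec.~3]{KLRS}, again for $d=1$, assemble many
copies of all blocks that are sent to $1$ into one admissible
configuration, deduce that their supports have a common point, and also
conclude by maximality; see \cite{DHK} for recent results without
coprimality. The normaliser poses an additional problem, because the
linear map attached to one of its elements is not known in advance to
respect $\cB$. In \cite{BBHLN}, this calls for a version of the block
analysis for two different shifts, which is only indicated there. For
$k$-free integers, the normaliser was computed for five quadratic fields
in \cite{BBHLN}, for quadratic and cyclotomic fields in
\cite{BBN1,BBN2}, and for all number fields by Gundlach and Kl\"{u}ners
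\cite{GK}, who use general sieves and a classification of linear maps
under local conditions at completely split primes.

Below, no individual block is examined. The point is that, for finite
admissible sets, $Q\subseteq P$ holds precisely when every sufficiently
distant set that can be added to $P$ can also be added to $Q$. An
extended symmetry respects the latter condition, whatever its linear
part may be. So it preserves inclusion, permutes the singletons, and is
affine. This settles centraliser and normaliser in one step. It takes
one application of the Chinese remainder theorem (CRT), to single
points, and uses neither a maximal element nor a dense orbit.

Several ingredients are borrowed. Comparing patterns by their possible
surroundings is the idea behind extender sets; see \cite{GP}, where they
are applied to measures of maximal entropy on hereditary shifts. Filling
all cosets but one with distant points is a device from
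\cite{Mentzen,BBHLN}. The description of the orbit closure by
admissibility originates with Sarnak, see \cite{Abda,PH,ADK}, and we
include the usual sieve argument for it. The use of infinitely many
split primes to recognise a field automorphism comes from \cite{GK}.
What appears to be new is the derivation of rigidity from the inclusion
order, together with the direct recovery of $\cB$ from the same test
sets.

Section~\ref{sec:prelim} fixes the notation. The rigidity argument,
which involves no arithmetic, is Proposition~\ref{prop:affine} in
Section~\ref{sec:rigid}. Section~\ref{sec:lattice} applies it to
families of sublattices, including the one behind the visible points
(Corollary~\ref{coro:visible}), and the main theorem follows in
Section~\ref{sec:NT} as Theorem~\ref{thm:main}. Section~\ref{sec:free},
which is not needed for that proof, obtains the explicit groups for
power-free integers without case distinctions
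(Theorem~\ref{thm:free}).

\section{Preliminaries}\label{sec:prelim}

Let $\vG$ be a lattice in $\RR^d$, with $d\geqslant 1$. We fix a norm
$\|\cdot\|$ on $\RR^d$ and put
$B_r=\{x\in\vG : \|x\|\leqslant r\}$. Elements of $\{0,1\}^{\vG}$ are
regarded as subsets of $\vG$. In the product topology, $U_n\to U$ means
that, for each $r$, one has $U_n\cap B_r=U\cap B_r$ for all large $n$.
In particular, $U_n\to\varnothing$ says that the sets $U_n$ eventually
avoid any given finite set. The \emph{density} of $U\subseteq\vG$ is the
limit of $\card(U\cap B_r)/\card(B_r)$ as $r\to\infty$, if it exists,
and the \emph{upper density} is the corresponding upper limit.
Sublattices always have finite index, and a coset of a sublattice of
index $m$ has density $1/m$.

A \emph{subshift} is a closed, translation invariant set
$\XX\subseteq\{0,1\}^{\vG}$. It is \emph{hereditary} if it contains all
subsets of its elements. Our subshifts will contain the singletons, so
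$\vG$ embeds, via the translations $U\mapsto t+U$, into the group of
homeomorphisms of $\XX$. Its centraliser $\cS(\XX)$ and its normaliser
$\cR(\XX)$ in this group are the groups of \emph{symmetries} and of
\emph{extended symmetries}, in the terminology of \cite{BRY}. Thus, a
homeomorphism $H$ of $\XX$ lies in $\cR(\XX)$ if and only if there is an
$M\in\Aut(\vG)\simeq\GL(d,\ZZ)$ with
\begin{equation}\label{eq:equiv}
   H(t+U) \,=\, Mt+H(U) \qquad\text{for all $t\in\vG$ and $U\in\XX$,}
\end{equation}
and it lies in $\cS(\XX)$ if and only if this holds with $M=\id$.

\section{Hereditary shifts with blocking sets}\label{sec:rigid}

In the shift of the visible points of $\ZZ^2$, no configuration meets
all four cosets of $2\ZZ^2$. Three points in the three non-zero cosets
thus keep the origin empty, however far away they are. We isolate this
phenomenon.

\begin{definition}\label{def:block}
  A hereditary subshift $\XX$ that contains the singletons \emph{has
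  blocking sets} if, for every finite $P\in\XX$ and every
  $q\in\vG\setminus P$, there are sets $R_n\to\varnothing$ such that
  \[
     P\cup R_n\in\XX \quad\text{and}\quad \{q\}\cup R_n\notin\XX
     \qquad\text{for all large $n$.}
  \]
\end{definition}

\begin{prop}\label{prop:affine}
  If\/ $\XX$ has blocking sets, every\/ $H\in\cR(\XX)$ is of the form\/
  $H(U)=t+MU$ with\/ $t\in\vG$ and\/ $M\in\Aut(\vG)$.
\end{prop}

\begin{proof}
  Let $M$ be as in \eqref{eq:equiv}. Since $\XX$ is hereditary and not
  the full shift, we have $\vG\notin\XX$. So $\varnothing$ is the only
  translation invariant element of $\XX$, and
  $H(\varnothing)=\varnothing$.

  We begin with the standard locality argument. By continuity and
  compactness, there is an $r$ such that $U\cap B_r$ decides whether
  $0\in H(U)$. By \eqref{eq:equiv}, $U\cap(x+B_r)$ then decides whether
  $Mx\in H(U)$. As $H(\varnothing)=\varnothing$, finite sets have finite
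  images. Moreover, if $P$ is finite, $R_n\to\varnothing$ and
  $P\cup R_n\in\XX$ for all large $n$, then
  \begin{equation}\label{eq:add}
     H(P\cup R_n) \,=\, H(P)\cup H(R_n) \qquad\text{for all large $n$,}
  \end{equation}
  because, once $R_n$ avoids $P+B_{2r}$, no window $x+B_r$ meets both
  $P$ and $R_n$. The same statements hold for $H^{-1}$.

  Now, let $Q\subseteq P$ be finite elements of $\XX$. We claim that
  $H(Q)\subseteq H(P)$. Otherwise, take $q\in H(Q)\setminus H(P)$, and
  let $R_n$ be the sets that Definition~\ref{def:block} provides for
  $H(P)$ and $q$. Then, $R'_n=H^{-1}(R_n)$ tends to $\varnothing$ by
  continuity. For large $n$, Eq.~\eqref{eq:add} for $H^{-1}$ gives
  \[
     P\cup R'_n \,=\, H^{-1}\bigl(H(P)\cup R_n\bigr) \,\in\, \XX ,
  \]
  so $Q\cup R'_n\in\XX$ by heredity. Next, Eq.~\eqref{eq:add} for $H$
  gives
  \[
     \{q\}\cup R_n \,\subseteq\, H(Q)\cup R_n
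     \,=\, H(Q\cup R'_n) \,\in\, \XX .
  \]
  Hence $\{q\}\cup R_n\in\XX$ for large $n$, contrary to the choice of
  $R_n$.

  So $H$, and likewise $H^{-1}$, preserves inclusion between the finite
  elements of $\XX$. The minimal non-empty ones are the singletons,
  whence $H(\{0\})=\{t\}$ for some $t$, and $H(\{x\})=\{t+Mx\}$ by
  \eqref{eq:equiv}. For finite $P\in\XX$, it follows that $x\in P$ if
  and only if $t+Mx\in H(P)$, that is, $H(P)=t+MP$. Every $U\in\XX$ is
  the limit of its finite subsets $U\cap B_n$, so continuity completes
  the proof.
\end{proof}

\section{General lattice setting}\label{sec:lattice}

The two classes of Erd\H{o}s systems in \cite{BBHLN} can be treated
together, as only three of their properties matter. For a sublattice
$\fb$ of $\vG$, we write $\No(\fb)=[\vG:\fb]$.

\begin{definition}\label{def:erdos}
  An infinite set $\cB$ of proper sublattices of $\vG$ is an
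  \emph{Erd\H{o}s family} if
  \begin{enumerate}
  \item[(E1)] the natural map $\vG\to\prod_{\fb\in\cF}\vG/\fb$ is onto
    for every finite $\cF\subset\cB$;
  \item[(E2)] $\sum_{\fb\in\cB}1/\No(\fb)<\infty$;
  \item[(E3)] $\|x\|^d\geqslant\No(\fb)$ whenever $\fb\in\cB$ and
    $0\ne x\in\fb$.
  \end{enumerate}
\end{definition}

Fix such a family. By (E2), only finitely many of its members have index
below a given bound. By (E3), a non-zero point thus lies in only
finitely many members. In particular, if $P$ is finite and $q\notin P$,
then
\begin{equation}\label{eq:sep}
    q\notin P+\fb \qquad\text{for all but finitely many $\fb\in\cB$.}
\end{equation}

Let $V=\vG\setminus\bigcup_{\fb\in\cB}\fb$ be the set of $\cB$-free
points, and let $\XX_{\cB}$ be the closure of $\{t+V : t\in\vG\}$. A set
is \emph{admissible} if it misses at least one coset of each
$\fb\in\cB$. The collection $\AAA$ of admissible sets is hereditary and
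translation invariant, and it contains $V$ and the singletons. It is
closed, because every non-admissible set has a finite non-admissible
subset. Consequently, $\XX_{\cB}\subseteq\AAA$.

\begin{fact}\label{fact:CRT}
  Given\/ $\fb\in\cB$, points\/ $p,q\in\vG$ and\/ $n\in\NN$, there is a
  set\/ $R_n\subset\vG\setminus B_n$ of\/ $\No(\fb)-1$ points that meets
  all cosets of\/ $\fb$ except\/ $q+\fb$, and that is contained in\/
  $p+\fc$ for every\/ $\fc\in\cB\setminus\{\fb\}$ with\/
  $\No(\fc)\leqslant n$.
\end{fact}

\begin{proof}
  By (E1), each coset of $\fb$ contains points that are congruent to $p$
  modulo these finitely many $\fc$. They form a coset of a sublattice,
  so some of them lie outside $B_n$. Select one such point from each
  coset of $\fb$ other than $q+\fb$.
\end{proof}

\begin{lemma}\label{lem:block}
  The subshift\/ $\AAA$ has blocking sets.
\end{lemma}

\begin{proof}
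  Let $P\in\AAA$ be finite and $q\notin P$. We may assume that $P$
  contains a point $p$, as $\varnothing$ can be replaced by any
  singleton other than $\{q\}$. By \eqref{eq:sep}, choose $\fb$ with
  $q\notin P+\fb$, and take $R_n$ from Fact~\ref{fact:CRT}. Then,
  $R_n\to\varnothing$, and $\{q\}\cup R_n$ meets all cosets of $\fb$.

  For $n\geqslant\card(P)+\No(\fb)$, the set $P\cup R_n$ is admissible.
  Indeed, it misses $q+\fb$. For $\fc\ne\fb$ with
  $\No(\fc)\leqslant n$, it meets the same cosets of $\fc$ as $P$ does.
  For $\No(\fc)>n$, it has fewer points than $\fc$ has cosets.
\end{proof}

It remains to identify $\XX_{\cB}$ with $\AAA$. We follow the pattern of
\cite[Prop.~5.2]{BBHLN}, adding the tail estimate that is needed to pass
to infinitely many congruences. Such estimates can be found in
\cite[Sec.~3]{GK}, where (E3) plays the same role, and in
\cite[Sec.~5]{Ara}.

\begin{prop}\label{prop:sieve}
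  One has\/ $\XX_{\cB}=\AAA$, and\/ $V$ has density\/
  $\prod_{\fb\in\cB}\bigl(1-1/\No(\fb)\bigr)$.
\end{prop}

\begin{proof}
  First, $B_r$ contains at most $(3r)^d/\No(\fb)$ non-zero points of any
  $\fb\in\cB$. Indeed, with $\rho=\No(\fb)^{1/d}$, there are none if
  $r<\rho$, by (E3). Otherwise, the open balls in $\RR^d$ of radius
  $\rho/2$ around these points are disjoint and lie in a ball of radius
  $3r/2$, and we compare volumes. Summing over $\fb$, we find a constant
  $C$ such that, for all $\cF\subset\cB$,
  \begin{equation}\label{eq:tail}
     \bigcup_{\fb\in\cB\setminus\cF}\fb
     \quad\text{has upper density at most}\quad
     C\sum_{\fb\in\cB\setminus\cF}\frac{1}{\No(\fb)} .
  \end{equation}

  Let $P$ and $Q$ be disjoint finite sets, with $P$ admissible. By
  \eqref{eq:sep}, there are distinct $\fb_q\in\cB$, for $q\in Q$, with
  $q\notin P+\fb_q$. Put $E_{\fb}=-q+\fb$ if $\fb=\fb_q$, and
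  $E_{\fb}=\vG\setminus(-P+\fb)$ for all other $\fb\in\cB$. Every $t$ in
  $E=\bigcap_{\fb\in\cB}E_{\fb}$ satisfies $t+P\subseteq V$ and
  $(t+Q)\cap V=\varnothing$.

  Each $E_{\fb}$ is a non-empty union of cosets of $\fb$, hence has a
  density $\delta_{\fb}>0$. Apart from the $\fb_q$, we have
  $\delta_{\fb}\geqslant 1-\card(P)/\No(\fb)$, so
  $\delta=\prod_{\fb\in\cB}\delta_{\fb}>0$ by (E2). If $\cF\subset\cB$
  is finite and contains all $\fb_q$, then
  $\bigcap_{\fb\in\cF}E_{\fb}$ has density
  $\prod_{\fb\in\cF}\delta_{\fb}$ by (E1), and it differs from $E$ by a
  subset of $-P+\bigcup_{\fb\in\cB\setminus\cF}\fb$. Letting $\cF$
  increase to $\cB$, we see from \eqref{eq:tail} and (E2) that $E$ has
  density $\delta$. In particular, $E\ne\varnothing$.

  For $U\in\AAA$, the choice $P=U\cap B_n$ and $Q=B_n\setminus U$ yields
  a translate of $V$ that agrees with $U$ on $B_n$. As $n$ is arbitrary,
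  $U\in\XX_{\cB}$. The choice $P=\{0\}$ and $Q=\varnothing$ gives $E=V$
  and thus the density formula.
\end{proof}

\begin{theorem}\label{thm:general}
  For any Erd\H{o}s family\/ $\cB$, the shift\/ $\XX_{\cB}=\AAA$ is
  hereditary, with\/ $\cS(\XX_{\cB})=\vG$ and\/
  $\cR(\XX_{\cB})=\vG\rtimes\cH$. Here,
  $\cH=\{M\in\Aut(\vG) : M\AAA=\AAA\}$ contains every\/ $M$ that
  permutes\/ $\cB$, and\/ $-\id$ in particular.
\end{theorem}

\begin{proof}
  The first claim is Proposition~\ref{prop:sieve}. By
  Lemma~\ref{lem:block} and Proposition~\ref{prop:affine}, the extended
  symmetries are precisely the maps $U\mapsto t+MU$ that send $\AAA$
  onto itself, which are those with $M\in\cH$. Distinct pairs $(t,M)$
  act differently on singletons, so the group is $\vG\rtimes\cH$, and
  the symmetries are the elements with $M=\id$. The last claim is
  immediate from the definition of admissibility.
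\end{proof}

This contains \cite[Thm.~4.1]{BBHLN} and the Erd\H{o}s case of
\cite[Thm.~4.5]{BBHLN}.

\begin{coro}\label{coro:visible}
  Let\/ $\cB=\{b_i\ZZ^d : i\in\NN\}$, with pairwise coprime integers\/
  $b_i\geqslant 2$ such that\/ $\sum_i b_i^{-d}<\infty$. Then,
  $\XX_{\cB}=\AAA$ has centraliser\/ $\ZZ^d$, normaliser\/
  $\ZZ^d\rtimes\GL(d,\ZZ)$ and topological entropy\/
  $\log(2)\prod_i(1-b_i^{-d})$. For the visible points, where\/
  $d\geqslant 2$ and the\/ $b_i$ are the primes, the entropy is\/
  $\log(2)/\zeta(d)$.
\end{coro}

\begin{proof}
  The CRT in each coordinate gives (E1), while (E2) is assumed and (E3)
  holds for the maximum norm. Every $M\in\GL(d,\ZZ)$ fixes each
  $b_i\ZZ^d$, so Theorem~\ref{thm:general} applies with
  $\cH=\GL(d,\ZZ)$.

  The entropy is the exponential growth rate, relative to $\card(B_r)$,
  of the number of admissible subsets of $B_r$. All subsets of
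  $V\cap B_r$ are admissible, so Proposition~\ref{prop:sieve} gives the
  lower bound. For each $m$, every admissible set lies in one of
  finitely many periodic sets of density
  $\prod_{i\leqslant m}(1-b_i^{-d})$, and $m\to\infty$ gives the upper
  bound.
\end{proof}

\begin{remark}
  Our argument uses $H^{-1}$ as well as $H$. Unlike that of \cite{KLRS},
  it thus says nothing about non-invertible block maps. Between
  different families, such maps are indeed less rigid. For $d=1$, the
  CRT shows that $U\mapsto U\cup(1+U)$ sends admissible sets for the
  moduli $b_i$ to admissible sets for the moduli $b_{2i-1}b_{2i}$,
  although it doubles each singleton. \exend
\end{remark}

\section{Number-theoretic setting}\label{sec:NT}

Let $\KK$ be a number field of degree $d$. We identify its ring of
integers $\cO$ with a lattice $\vG\subset\RR^d$ by the Minkowski
embedding, so that a non-zero ideal becomes a sublattice whose index is
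its absolute norm. In \cite[Def.~5.1]{BBHLN}, $(\XX_{\cB},\vG)$ is
called an \emph{Erd\H{o}s algebraic $\cB$-free system} when $\cB$ is an
infinite set of non-zero, proper and pairwise coprime ideals with
$\sum_{\fb\in\cB}1/\No(\fb)<\infty$. We now obtain the result we set out
to prove.

\begin{theorem}[{\cite[Thm.~5.3]{BBHLN}}]\label{thm:main}
  Let\/ $(\XX_{\cB},\vG)$ be an Erd\H{o}s algebraic\/ $\cB$-free system.
  Then, $\XX_{\cB}$ is the hereditary shift\/ $\AAA$, its centraliser
  is\/ $\cS=\vG\simeq\ZZ^d$, and its normaliser is\/
  $\cR=\cS\rtimes\cH$ for a non-trivial subgroup\/ $\cH$ of\/
  $\Aut(\vG)\simeq\GL(d,\ZZ)$.
\end{theorem}

\begin{proof}
  Condition (E1) is the CRT for ideals, and (E2) is assumed. Use the
  norm on Minkowski space with $\|x\|=\max_{\tau}|\tau(x)|$, where
  $\tau$ runs through the $d$ embeddings of $\KK$ into $\CC$. For
  $0\ne x\in\fb$, the inclusion $x\cO\subseteq\fb$ gives
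  \[
     \No(\fb) \,\leqslant\, \No(x\cO) \,=\, \prod_{\tau}|\tau(x)|
     \,\leqslant\, \|x\|^d ,
  \]
  which is (E3). So Theorem~\ref{thm:general} applies.
\end{proof}

\section{Power-free integers in number fields}\label{sec:free}

To compute $\cH$, we look at the set of all points that are blocked by
one of the sets from Fact~\ref{fact:CRT}.

\begin{prop}\label{prop:permute}
  Let\/ $\cB$ be an Erd\H{o}s family whose members have index at
  least\/ $3$. Then, $\cH$ consists precisely of the\/ $M\in\Aut(\vG)$
  that permute\/ $\cB$, and it equals\/
  $\stab(V)=\{M\in\Aut(\vG) : MV=V\}$.
\end{prop}

\begin{proof}
  A map $M$ that permutes $\cB$ preserves $V$, and one that preserves
  $V$ preserves $\XX_{\cB}=\AAA$. It remains to show that every
  $M\in\cH$ permutes $\cB$.

  Given $\fb\in\cB$, take $R=R_n$ from Fact~\ref{fact:CRT} with $p=q=0$
  and $n=\No(\fb)$. For any $x\in\vG$, the set $R\cup\{x\}$ misses a
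  coset of each $\fc\in\cB\setminus\{\fb\}$, since it has at most $n$
  points and meets at most two cosets when $\No(\fc)\leqslant n$. So it
  fails to be admissible exactly when $x\in\fb$. Applying $M$, we get
  \[
      M\fb \,=\, \{y\in\vG : MR\cup\{y\}\notin\AAA\} .
  \]
  As $0\in M\fb$, the set $MR\cup\{0\}$ meets all cosets of some
  $\fc\in\cB$. Then, so does $MR\cup\{y\}$ for every $y\in\fc$, whence
  $\fc\subseteq M\fb$. The same argument for $M^{-1}$ and $\fc$ gives a
  $\fb'\in\cB$ with $\fb'\subseteq M^{-1}\fc\subseteq\fb$. By (E1), no
  member of $\cB$ contains another, so $\fb'=\fb$ and $M\fb=\fc$. Thus,
  $M$ maps $\cB$ into itself, and so does $M^{-1}$.
\end{proof}

For $k\geqslant 2$, the $k$-free integers of $\KK$ arise from
$\cB=\{\fp^k\}$, where $\fp$ runs through the non-zero prime ideals of
$\cO$. These ideals are pairwise coprime and have norm at least $4$,
with $\sum_{\fp}\No(\fp)^{-k}\leqslant d\,\zeta(k)$. We need one
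classical fact: infinitely many rational primes split completely in
$\KK$; see \cite[Cor.~VII.13.6]{N}. The following result is due to
Gundlach and Kl\"{u}ners.

\begin{theorem}[{\cite[Thm.~1.3]{GK}}]\label{thm:free}
  For the\/ $k$-free integers of a number field\/ $\KK$, with\/
  $k\geqslant 2$, the group\/ $\cH=\stab(V)$ consists of the maps\/
  $x\mapsto\varepsilon\,\sigma(x)$ with\/ $\varepsilon\in\cO^{\times}$
  and\/ $\sigma\in\Aut(\KK)$. Hence,
  $\cR=\cO\rtimes\bigl(\cO^{\times}\rtimes\Aut(\KK)\bigr)$.
\end{theorem}

\begin{proof}
  All these maps permute $\cB$. Conversely, let $M\in\cH$, put
  $\varepsilon=M(1)$, and fix $x,y\in\cO$. Let $\fb=\fp^k$, where $\fp$
  lies over a completely split prime $p$. Then, $\No(\fb)=p^k$ and
  $\fb\cap\ZZ=p^k\ZZ$, so $\ZZ$ maps onto $\cO/\fb$. Choose $m,n\in\ZZ$
  with $x\equiv m$ and $y\equiv n$, hence $xy\equiv mn$, modulo $\fb$.
  By $\ZZ$-linearity,
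  \[
     M(x)\equiv m\varepsilon, \qquad M(y)\equiv n\varepsilon, \qquad
     M(xy)\equiv mn\varepsilon \pmod{M\fb}.
  \]
  By Proposition~\ref{prop:permute}, $M\fb$ belongs to $\cB$. It is thus
  an ideal, and so contains $\varepsilon M(xy)-M(x)M(y)$. As $\fb$
  varies, this element lies in infinitely many members of $\cB$, and
  must vanish. We have shown
  \[
     \varepsilon\, M(xy) \,=\, M(x)\,M(y)
     \qquad\text{for all $x,y\in\cO$.}
  \]
  With $x=y=M^{-1}(1)$, we see that $\varepsilon$ is a unit. Then,
  $\sigma=\varepsilon^{-1}M$ is a ring automorphism of $\cO$, which
  extends to $\KK$.
\end{proof}

For the Gaussian and the Eisenstein integers, complex conjugation
inverts the cyclic unit groups of order $4$ and $6$. So $\cH$ is the
dihedral group $D_4$ or $D_6$, as in \cite[Thms.~6.4 and 6.5]{BBHLN}.
For a real quadratic field $\QQ(\sqrt{m}\,)$, we obtain the infinite
group $\cH=\cO^{\times}\rtimes C_2$, which is \cite[Thm.~7.3]{BBHLN}
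when $m\in\{2,3,5\}$.

\begin{remark}
  In \cite[Thm.~7.3]{BBHLN}, the last group is further identified with
  $C_2\times D_{\infty}$. This is correct when the fundamental unit
  $\lambda$ has norm $1$, as for $m=3$. For $m=2$ and $m=5$, however,
  one has $\lambda\lambda^{\star}=-1$, where $\star$ denotes the
  non-trivial field automorphism. The map $x\mapsto\lambda x^{\star}$
  then has square $-\id$ and thus order $4$, while $C_2\times D_{\infty}$
  has no element of this order. The description as
  $\cO^{\times}\rtimes C_2$ holds in all cases. \exend
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ara}
F.~Ara\'{u}jo,
Sarnak's program for Erd\H{o}s sieves. Part I: Topological dynamics and
light tails, preprint (2026), arXiv:2602.24031.

\bibitem{ADK}
F.~Ara\'{u}jo, A.~Dymek and J.~Ku{\l}aga-Przymus,
$\mathfrak{B}$-free integers in number fields and dynamics,
arXiv:1507.00855.

\bibitem{BBHLN}
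M.~Baake, \'{A}.~Bustos, C.~Huck, M.~Lema\'{n}czyk and A.~Nickel,
Number-theoretic positive entropy shifts with small centraliser and
large normaliser, \textit{Ergodic Theory Dynam. Systems} \textbf{41}
(2021), 3201--3226; arXiv:1910.13876 (whose numbering we use).

\bibitem{BBN1}
M.~Baake, \'{A}.~Bustos and A.~Nickel,
Power-free points in quadratic number fields: Stabiliser, dynamics and
entropy, arXiv:2110.02520.

\bibitem{BBN2}
M.~Baake, \'{A}.~Bustos and A.~Nickel,
On $k$-free numbers in cyclotomic fields: entropy, symmetries and
topological invariants, arXiv:2311.18454.

\bibitem{BRY}
M.~Baake, J.A.G.~Roberts and R.~Yassawi,
Reversing and extended symmetries of shift spaces,
\textit{Discrete Contin. Dyn. Syst.} \textbf{38} (2018), 835--866;
arXiv:1611.05756.

\bibitem{DHK}
A.~Dymek, N.~Haque and S.~Kasjan,
On automorphisms of $\cB$-admissible and related subshifts,
preprint (2026), arXiv:2606.27170.

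\bibitem{Abda}
E.H.~El Abdalaoui, M.~Lema\'{n}czyk and T.~de la Rue,
A dynamical point of view on the set of $\cB$-free integers,
\textit{Int. Math. Res. Not.} \textbf{2015}, no.~16, 7258--7286.

\bibitem{GP}
F.~Garc\'{\i}a-Ramos and R.~Pavlov,
Extender sets and measures of maximal entropy for subshifts,
arXiv:1808.09486.

\bibitem{GK}
F.~Gundlach and J.~Kl\"{u}ners,
Symmetries of power-free integers in number fields and their shift
spaces, arXiv:2407.08438.

\bibitem{KLRS}
G.~Keller, M.~Lema\'{n}czyk, C.~Richard and D.~Sell,
On the Garden of Eden theorem for $\cB$-free subshifts,
\textit{Israel J. Math.} \textbf{251} (2022), 567--594;
arXiv:2106.14673.

\bibitem{Mentzen}
M.K.~Mentzen,
Automorphisms of subshifts defined by $\cB$-free sets of integers,
\textit{Colloq. Math.} \textbf{147} (2017), 87--94.

\bibitem{N}
J.~Neukirch,
\textit{Algebraic Number Theory}, Springer, Berlin (1999).

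\bibitem{PH}
P.A.B.~Pleasants and C.~Huck,
Entropy and diffraction of the $k$-free points in $n$-dimensional
lattices, \textit{Discrete Comput. Geom.} \textbf{50} (2013), 39--68.

\end{thebibliography}

\end{document}
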